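# The Mass Gap and the Singular Gluon Propagator. Existence and uniqueness of the confining solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gluon Schwinger–Dyson equation with a mass gap $\Delta^2$, closed by Mandelstam's approximation and supplemented by a one-loop logarithm of any nonnegative strength. We prove that it has no positive solution for $\Delta^2\le0$ and exactly one positive massless solution for $\Delta^2>0$. No infrared ansatz is made. The propagator is forced to behave as $(8/93)\Delta^2/q^4$ at small momenta. It is asymptotically free at large momenta, with a scale fixed by $\Delta^2$. Its running charge has no fixed point, and it has no positive spectral representation. Existence and uniqueness are also proved for the Brown–Pennington equation. These are theorems about closed equations, not about untruncated QCD.

## 1. Introduction. The two boundary conditions

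Confinement by infrared (IR) slavery makes two demands on the gluon propagator. It must grow as $1/q^4$ for $q^2\to0$, and it must show asymptotic freedom (AF) for $q^2\to\infty$. Gogokhia and Barnaföldi [1] write its transverse part as $T_{\mu\nu}(q)\,d(q^2)/q^2$, with

$$\frac1{d(q^2)}=1+\Pi(q^2;d)+\frac{\Delta_t^2}{q^2}. \tag{1.1}$$

Here $\Delta_t^2$ is the tadpole term, whose renormalized value is called the mass gap $\Delta^2$. Their main claim is that (1.1) has a massless solution meeting both demands, with IR scale $\Delta^2_{INP}=Z_s\Delta^2$ and ultraviolet (UV) scale $Z_r\Delta^2$. The numbers $Z_s$ and $Z_r$ come from an appeal to Picard's theorem and are not determined. We show in section 2.1 that this derivation fails.

The question becomes well posed once $\Pi$ is a definite functional of $d$. The standard closure giving $1/q^4$ is Mandelstam's [2]. He inserted the pole as an ansatz, cancelled the mass term that it generates, and found the exponent of the first correction. Atkinson, Drohm, Johnson and Stam [3,4] reduced the problem to differential equations and gave existence proofs. To our knowledge those proofs are local near $q^2=0$, and the connection with large momenta was made numerically.

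Brown and Pennington [5] treated a differently projected equation. Hauck, von Smekal and Alkofer [6] solved both equations numerically and derived formal IR and UV expansions. Trial power laws were tested in [7] and massive solutions were studied in [8]; see [9] for a review.

We prove that the two boundary conditions are met by one and the same solution, that this solution is unique, and that masslessness alone forces the $1/q^4$ behaviour.

The metric is Euclidean and the gauge is Landau. We put $x=q^2$ and $t=\ln x$. A dot or $\partial$ means $d/dt$, and $C$ is a positive constant that may change from line to line.

## 2. The singular solution

### 2.1. What the exact equation requires

Let $\Delta_t^2\ne0$. By (1.1), $d\sim K/q^2$ with $K\neq0$ holds if and only if

$$\Pi=-\frac{\Delta_t^2}{q^2}-1+\frac{q^2}K+o(q^2). \tag{2.1}$$

In [1], $\Pi$ is taken to be regular at zero. Then $d/q^2\to1/\Delta_t^2$, so the propagator is finite.

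The expansion (2.3)–(2.4) of [1] leads to the same conclusion. It is a geometric series with ratio $-d^{PT}\Delta_t^2/q^2$, and its sum gives

$$L(q^2)=-\frac{\Delta_t^2}{\Delta^2}\,\frac{q^2(d^{PT})^2}{q^2+\Delta_t^2d^{PT}}\longrightarrow0$$

for the function whose limit is called $Z_s$ there. No essential singularity is present. In any case, Picard's theorem does not assign a limit at such a singularity.

A singular solution therefore needs loops that produce the pole in (2.1) themselves.

### 2.2. The closed equation

Mandelstam's approximation keeps the gluon loop, with one dressed line, one free line and bare vertices. We take its $SU(3)$ kernel from eq. (10) of [6] and put $Z=gd/4\pi$. We collect the tadpole and the momentum-independent part of the loop into the renormalized constant $\Delta^2$, and subtract the UV logarithm at $\mu^2$. This gives

$$\begin{aligned}\frac1{Z(x)}={}&C_0+\beta\ln\frac x{\mu^2}+\frac{\Delta^2}x+\frac{25}4\int_{\mu^2}^x\frac{Z(z)}z\,dz\\&+\int_0^x\Big(\frac78\frac{z^2}{x^3}-\frac{25}4\frac z{x^2}\Big)Z(z)\,dz+\frac{7x}8\int_x^\infty\frac{Z(z)}{z^2}\,dz .\end{aligned}\tag{2.2}$$

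Mandelstam's equation is the case $\beta=0$. We allow any $\beta\ge0$, which accommodates undressed one-loop terms such as a free ghost loop.

A *solution* is a continuous function $Z>0$ on $(0,\infty)$ for which the integrals converge and (2.2) holds with some real $C_0$. It is *massless* if the inverse propagator $x/Z(x)$ tends to $0$ as $x\to0$. Put

$$s=\sqrt{31/6}=2.273\ldots,\qquad c=4\beta/25 .$$

**Main theorem.** *Let $\beta\ge0$.*

**A.** *If $\Delta^2\le0$, eq. (2.2) has no solution.*

**B.** *If $\Delta^2>0$, it has exactly one massless solution. This solution has the properties C–F.*

**C.** *As $x\to0$, with a real constant $A=A(\beta)$,*

$$Z=\frac{\Delta^2_{INP}}x-c+A\Big(\frac x{\Delta^2}\Big)^{s-1}+O(x^2),\qquad \Delta^2_{INP}=\frac8{93}\Delta^2 .$$

**D.** *$Z'(x)<0$ for every $x>0$.*

**E.** *There is a number $Z_r(\beta)>0$ such that, with $\Lambda^2=Z_r\Delta^2$ and $\ell=\ln(x/\Lambda^2)\to\infty$,*

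$$\frac1Z=\beta\ell+\frac{25}{4\beta}\ln\ell+O\Big(\frac{\ln\ell}\ell\Big)\quad(\beta>0),$$

$$\frac1{Z^2}=\frac{25}2\ell+\frac{47}{24}\ln\ell+O\Big(\frac{\ln\ell}\ell\Big)\quad(\beta=0).$$

**F.** *The propagator $Z/x$ has no Källén–Lehmann representation with a positive measure. The same holds after $\Delta^2_{INP}/x^2$ is subtracted from it.*

### 2.3. Necessity of the mass gap

Put $h=1/Z$. Differentiation shows that (2.2) is equivalent to

$$\dot h=\beta-\frac{\Delta^2}x+MZ,\qquad MZ(x)=\int_0^\infty m(z/x)\,Z(z)\frac{dz}z, \tag{2.3}$$

where

$$m(r)=\tfrac{25}2r^2-\tfrac{21}8r^3\quad(r<1),\qquad m(r)=\frac7{8r}\quad(r>1).$$

The kernel is positive, and direct integration gives

$$M1=\frac{25}4,\qquad M\frac1x=\frac{93}{8x}. \tag{2.4}$$

If $\Delta^2\le0$, then $\dot h>0$, so $Z$ decreases. For $x\le1$ this gives

$$\dot h\ge Z(1)\int_0^1m(r)\frac{dr}r>0 .$$

Hence $h\to-\infty$ as $x\to0$, contradicting $h>0$. This proves A.

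For $\Delta^2>0$ we rescale $x$ so that $\Delta^2=93/8$. This normalization is used in sections 3–6.

## 3. Existence at all momenta

We first construct solutions on $x\ge\epsilon$ by a shooting argument of Ważewski's type [10]. We then let $\epsilon\to0$.

### 3.1. An auxiliary system

Let $\gamma=175/36$ and $\kappa=\gamma/2s$. Consider

$$\ddot y=9-\frac y6+P+Q-9Z^2y,\qquad \dot P=-sP+\kappa y,\qquad \dot Q=sQ-\kappa y. \tag{3.1}$$

Here $Z$ is defined by $Z=b_1/x-c$, where for $j=1,2$

$$9b_j=\dot y+jy+\frac P{s+j}-\frac Q{s-j}+\frac9j,\qquad 9a_j=-\dot y+jy+\frac Q{s+j}-\frac P{s-j}+\frac9j. \tag{3.2}$$

Since $\gamma/(s^2-j^2)=j^2+\frac16$, substitution gives

$$\dot a_j=-ja_j+Z^2y,\qquad \dot b_j=jb_j-Z^2y, \tag{3.3}$$

$$y=\tfrac{25}4(a_1+b_1)-\tfrac78(a_2+b_2)-\tfrac{93}8. \tag{3.4}$$

In particular $\dot Z=-Z^2y/x$. So $Z$ keeps its sign, and $y=x\dot h$.

The energy

$$E=\tfrac12\dot y^2+\big(\tfrac1{12}+\tfrac92Z^2\big)y^2-(9+P+Q)y+\frac s\kappa PQ$$

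satisfies

$$\dot E=9Z\dot Zy^2=-9Z^3y^3/x. \tag{3.5}$$

### 3.2. Shooting

Fix $\epsilon<1$ with $c\epsilon<\frac12$. At $x=\epsilon$ prescribe

$$y=\dot y=P=0,\qquad Q=\lambda\in[0,\lambda_1],\qquad \lambda_1=\tfrac92(s-2).$$

At that point

$$E=0,\qquad \ddot y>0,\qquad 0<Z\le1/\epsilon,\qquad 0<a_j<2,\qquad b_2=\tfrac12(1-\lambda/\lambda_1).$$

*As long as $Q\ge0$, we have $y>0$ for $x>\epsilon$.* At a first zero of $y$ we would have $P>0$, and hence $E\ge0$. But (3.5) gives $E<0$ there. It follows that $Z$ decreases. So (3.1) can be read as a linear system with bounded coefficients, and it cannot blow up in this regime.

*In this regime $Q$ and $b_2$ cannot vanish together.* Suppose they do, and put $n=-\dot y$. The condition $b_2=0$ gives $n\ge2y+\frac92$. By (3.3) we have $a_2>0$, so

$$P<(s-2)\big(n+2y+\tfrac92\big)<\tfrac35n .$$

Then $E\le0$ implies

$$n^2\le2y(9+P)\le\big(n-\tfrac92\big)\big(9+\tfrac35n\big).$$

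This says $4n^2-63n+405\le0$, which is impossible because the discriminant is negative.

Let $\mathcal A$ be the set of $\lambda$ for which $Q$ becomes negative while $b_2$ has remained positive. Define $\mathcal B$ in the same way with $Q$ and $b_2$ exchanged. These sets are disjoint and relatively open in $[0,\lambda_1]$. Also $0\in\mathcal A$ and $\lambda_1\in\mathcal B$, because $y>0$ just after $x=\epsilon$. By connectedness, some $\lambda$ belongs to neither.

For this $\lambda$, both $Q$ and $b_2$ stay positive for all $x\ge\epsilon$. Otherwise exactly one of them would vanish first. Its derivative would be $-\kappa y<0$ or $-Z^2y<0$, which would put $\lambda$ in $\mathcal A\cup\mathcal B$.

For this trajectory, (3.3) with $Z^2y=-x\dot Z$ integrates to

$$\begin{aligned}a_j&=-xZ+\frac{j+1}{x^j}\int_\epsilon^xz^jZ\,dz+\alpha_j\Big(\frac\epsilon x\Big)^j,\qquad 0<\alpha_j<3,\\ b_2&=xZ-x^2\int_x^\infty\frac Z{z^2}\,dz+\alpha_0x^2 .\end{aligned}\tag{3.6}$$

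Since $Z$ is bounded, $a_1$ and $b_1$ are $O(x)$ at infinity. As $y$, $a_2$ and $b_2$ are positive, (3.4) then forces $b_2=O(x)$. Hence $\alpha_0=0$.

Now (3.4) reads

$$0<\dot h=\beta-\frac{93}{8x}+MZ+O(\epsilon/x^2),\qquad x>\epsilon. \tag{3.7}$$

Inside $M$, the function $Z$ is extended by zero below $\epsilon$. The error bound is uniform in $\epsilon$.

### 3.3. Removal of the cutoff

For $x\ge2\epsilon$, monotonicity gives $MZ\ge m_*Z$, where $m_*=\int_{1/2}^1m\,dr/r>0$. Integrating (3.7) from $x/2$ to $x$, for $x\ge4\epsilon$, yields

$$1/Z(x)\ge m_*(\ln2)\,Z(x)-C/x .$$

Together with $Z\le1/\epsilon$, this gives the uniform bound

$$Z(x)\le C(1+1/x). \tag{3.8}$$

By (2.4), $\dot h$ obeys a bound of the same form. So $\dot Z=-Z^2\dot h$ is locally bounded, uniformly in $\epsilon$.

Along a sequence $\epsilon\to0$ the functions therefore converge locally uniformly to some $Z\ge0$. By dominated convergence,

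$$\dot Z=-Z^2v,\qquad v=\beta-\frac{93}{8x}+MZ\ge0 .$$

The inequality $v\ge0$ at small $x$ shows that $Z$ is unbounded. In particular $Z\not\equiv0$, and the equation $\dot Z=-(Zv)Z$ shows that $Z$ never vanishes. Thus $Z$ solves (2.3). It is massless because $h$ is nondecreasing.

It remains to make the monotonicity strict. By (3.6), the $a_j$ and $b_j$ converge. The map (3.2) is invertible: the sums $a_j+b_j$ determine $y$ and $P+Q$, and the differences determine $\dot y$ and $P-Q$. Hence $y,\dot y,P,Q$ converge, and the limits satisfy

$$P,Q\ge0,\qquad E(t)\le-9\int_{t'}^tZ^3y^3e^{-\tau}d\tau\quad\text{for all }t'<t .$$

If $y(t)=0$, then $E(t)\ge0$, so $y$ vanishes on $(-\infty,t]$. This would make $Z$ bounded, which has been excluded.

We have obtained a massless solution $Z_*$ with property D.

## 4. The behaviour of massless solutions at $q^2\to0$

In this section $Z$ is any massless solution. We assume neither monotonicity nor a power law. The difficulty is that the equation has rapidly oscillating modes near $x=0$, and these must be excluded.

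### 4.1. Reduction

Put

$$H=xh,\qquad F=Z-\frac1x+c,\qquad u=xF .$$

Then $H\to0$ and $u>-1$. By (2.4), the equation is $\dot h=MF$. Explicitly,

$$\dot H-H=\tfrac{25}2I_1-\tfrac{21}8I_2+\tfrac78J,\qquad I_j=x^{-j}\int_0^xz^jF\,dz,\qquad J=x^2\int_x^\infty\frac F{z^2}\,dz .$$

We have $\dot I_j=-jI_j+u$ and $\dot J=2J-u$. With $\Sigma=\frac76H+\frac{21}8(I_2+J)$, differentiation gives

$$\ddot H+\tfrac16H=9u+\Sigma,\qquad \ddot\Sigma-s^2\Sigma=-\gamma H. \tag{4.1}$$

Since $\int_0^1z|F|\,dz<\infty$, we have $\Sigma=O(1/x)$.

Fix $t_1$ with $ce^{t_1}\le\frac12$. For $t\le t_1$ put

$$H_0=\frac{x^2}{1-cx},\qquad W=H_0-H,\qquad S=\ddot H_0+\tfrac16H_0-\Sigma .$$

Then $u=x^2/H-x^2/H_0$. The identity $(\partial^2-s^2)(\partial^2+\frac16)+\gamma=(\partial^2-1)(\partial^2-4)$ turns (4.1) into

$$\ddot W+\tfrac16W+9u=S,\qquad \ddot S-s^2S=R-\gamma W, \tag{4.2}$$

where $R=(\partial^2-1)(\partial^2-4)H_0=O(x^3)$.

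Because $S=O(1/x)$ and $s>1$, the mode $x^{-s}$ is absent from $S$. Solving the second equation with the Green function $e^{-s|t-\tau|}/2s$ therefore gives

$$|S|+|\dot S|\le C\,\Omega,\qquad \Omega(t)=e^{st}+\int_{-\infty}^{t_1}e^{-s|t-\tau|}|W(\tau)|\,d\tau. \tag{4.3}$$

The function $\Omega$ tends to $0$ as $t\to-\infty$, and it obeys

$$|\dot\Omega|\le s\Omega,\qquad \ddot\Omega=s^2\Omega-2s|W| .$$

### 4.2. Exclusion of oscillations

We use the function $\psi(r)=r-1-\ln r$, for which

$$\frac{(r-1)^2}{2\max(1,r)}\le\psi(r)\le\frac{(r-1)^2}r. \tag{4.4}$$

Let $G(t,W)=x^2\psi(r)$ with $r=H/H_0=1-W/H_0$. This is convex in $W$, with $\partial G/\partial W=u$, so $0\le G\le uW$. At fixed $W$,

$$\frac{\partial G}{\partial t}=x^2\Big[2\psi(r)-\frac{\dot H_0}{H_0}\frac{(r-1)^2}r\Big]\le0, \tag{4.5}$$

because $\dot H_0/H_0\ge2$.

Define

$$\mathcal E=\tfrac12\dot W^2+\tfrac1{12}W^2+9G-SW-\frac{\dot S^2-s^2S^2}{2\gamma}.$$

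By (4.2) and (4.5),

$$\dot{\mathcal E}=9\,\frac{\partial G}{\partial t}-\frac{R\dot S}\gamma\le Cx^3\Omega. \tag{4.6}$$

We next show that $\mathcal E\to0$ along some sequence $t\to-\infty$. Let $\chi\ge0$ be a smooth bump function and put $\chi_n(t)=\chi(t+n)$.

Integrating the first equation of (4.2) against $\chi_n$ gives $\int\chi_nu\,dt\to0$. Since $u>-1$, the integrals $\int\chi_n|u|\,dt$ are bounded, so $\int\chi_nuW\,dt\to0$. Integrating the same equation against $\chi_nW$ then gives $\int\chi_n\dot W^2dt\to0$. Hence $\dot W^2+G\to0$ along a sequence, and so does $\mathcal E$.

For $\tau<t$ we have $\Omega(\tau)\le\Omega(t)e^{s(t-\tau)}$. Since $s<3$, integrating (4.6) gives $\mathcal E\le Cx^3\Omega\le C\Omega^2$. By (4.3),

$$\tfrac12\dot W^2+9G\le C\,(\Omega|W|+\Omega^2). \tag{4.7}$$

In particular $\dot W\to0$.

Let $\eta=\max(H_0,H)$, which tends to $0$. By (4.4), $G\ge W^2/4\eta$, so (4.7) implies

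$$|W|\le C\sqrt\eta\;\Omega. \tag{4.8}$$

Since $s>\frac94$, it follows that $\ddot\Omega\ge(\frac94)^2\Omega$ for all $t$ below some $t_2$. The difference $\Omega(t)-\Omega(t_2)e^{9(t-t_2)/4}$ vanishes at $t_2$ and at $-\infty$, and it cannot have a positive maximum. So $\Omega=O(x^{9/4})$.

Now (4.8) gives $H/H_0\to1$ and $\eta=O(x^2)$. A second use of (4.8) gives $W=O(x^{13/4})$. The source in the equation for $S$ is thus $O(x^3)$. Hence, for some constant $A_1$,

$$S=9A_1x^s+O(x^3),\qquad \dot S,\ \ddot S=O(x^s). \tag{4.9}$$

### 4.3. The first correction

For small $x$ put

$$H_1=\frac{x^2}{1-cx+S/9},\qquad W_1=H_1-H,\qquad u_1=\frac{x^2}H-\frac{x^2}{H_1}=u-\frac S9 .$$

By (4.2) and (4.9),

$$\ddot W_1+\tfrac16W_1+9u_1=\big(\partial^2+\tfrac16\big)(H_1-H_0)=O(x^{s+2}).$$

The quantity $\mathcal E_1=\frac12\dot W_1^2+\frac1{12}W_1^2+9x^2\psi(H/H_1)$ tends to $0$. With $H_1$ in place of $H_0$, the bracket in (4.5) equals $(r-1)^2(-1+o(1))$, because $r\to1$ and $\dot H_1/H_1\to2$. Therefore

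$$\dot{\mathcal E}_1\le Cx^{s+2}\sqrt{\mathcal E_1},\qquad\text{and so}\qquad \sqrt{\mathcal E_1}=O(x^{s+2}).$$

By (4.4), $H/H_1-1$ and $u_1$ are $O(x^{s+1})$. Thus $u=A_1x^s+O(x^3)$. This proves C for every massless solution.

**More severe singularities.** Suppose the integrals from $0$ in (2.2) diverge and are replaced by arbitrary primitives. Equations (4.1) still hold, and $H\to0$ gives $\Sigma=C_1x^{-s}+o(1)$.

If $Z$ is asymptotic to a positive multiple of $x^{-1-k}$ with $k>0$, integrating the first equation of (4.1) against $\chi_n$ forces $k=s$. Since $s$ is irrational, none of the poles $(q^2)^{-2-k}$, $k=1,2,\ldots$, can be the leading singularity under any such prescription.

## 5. Uniqueness

We combine a Lyapunov function with positivity in Fourier space, in the spirit of Popov's stability criterion [11].

Let $Z$ be any massless solution and let $Z_*=1/h_*$ be the solution of section 3. Put

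$$\delta=Z-Z_*,\qquad \xi=\delta/x,\qquad \Psi=\psi(h/h_*)\ge0 .$$

By section 4, $\delta=O(x^{s-1})$ at zero. Since $s>2$ and the UV integral in (2.2) converges, $\xi\in L^1(dt)$. Also $h/h_*-1=-\delta h=O(x^s)$, so $x^{-2}\Psi\to0$ as $x\to0$.

From $\dot h-\dot h_*=M\delta$ and $\dot h_*>0$ we obtain

$$\dot\Psi=-\delta\,M\delta-\frac{(h-h_*)^2}{h\,h_*^2}\,\dot h_*\le-\delta\,M\delta .$$

Multiply by $x^{-2}$ and integrate by parts. The boundary term vanishes at the lower end and is nonnegative at the upper end, so

$$2\int x^{-2}\Psi\,dt\le-\iint\xi(t)\,\xi(\tau)\,e^{\tau-t}m(e^{\tau-t})\,dt\,d\tau. \tag{5.1}$$

The kernel is bounded, so the double integral converges absolutely. The symmetric part of the kernel is

$$\tfrac12\Big[\tfrac78+\tfrac{25}2e^{-3|t-\tau|}-\tfrac{21}8e^{-4|t-\tau|}\Big].$$

In terms of the Fourier transform $\hat\xi$, the double integral therefore equals

$$\frac7{16}|\hat\xi(0)|^2+\frac1{4\pi}\int\Big(\frac{75}{9+\omega^2}-\frac{21}{16+\omega^2}\Big)|\hat\xi(\omega)|^2d\omega\ \ge0. \tag{5.2}$$

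Hence $\Psi\equiv0$, that is, $Z=Z_*$. This completes the proof of B, C and D.

## 6. Asymptotic freedom and its scale

We now regard $Z$ as a function of $t$. It decreases to $0$, since a positive limit would make $h$ grow linearly by (2.3).

By (3.8), $0<\dot h\le C$ for $t\ge0$, so $Z\ge1/(Ct)$ at large $t$. The bound (3.8) and the exponential decay of $m(e^\tau)$ also give

$$\dot h=\beta+\int_{|\tau|<t/2}m(e^\tau)\,Z(t+\tau)\,d\tau+O(e^{-t/2}). \tag{6.1}$$

In this range $|Z(t+\tau)-Z(t)|\le C|\tau|\,Z(t)Z(t/2)$. Consequently

$$\dot h=\beta+\tfrac{25}4Z+O\big(Z(t)Z(t/2)\big). \tag{6.2}$$

**The case $\beta>0$.** Equation (6.2) gives first $h\sim\beta t$ and then $h=\beta t+O(\ln t)$. Inserting this back, we find

$$\dot h=\beta+\frac{25}{4\beta t}+O\Big(\frac{\ln t}{t^2}\Big). \tag{6.3}$$

**The case $\beta=0$.** Put $\Theta=h^2$. By (6.2), $\dot\Theta\to\frac{25}2$, and (6.1) becomes

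$$\dot\Theta=2\int_{|\tau|<t/2}m(e^\tau)\Big[\frac{\Theta(t+\tau)}{\Theta(t)}\Big]^{-1/2}d\tau+O(e^{-t/3}).$$

The ratio is bounded away from zero and equals $1+O(|\tau|/t)$. So $\dot\Theta=\frac{25}2+O(1/t)$. This improves the ratio to $1+\tau/t+O(|\tau|\,t^{-2}\ln t)$. Since $\int\tau\,m(e^\tau)\,d\tau=-\frac{47}{24}$, we obtain

$$\dot\Theta=\frac{25}2+\frac{47}{24\,t}+O\Big(\frac{\ln t}{t^2}\Big). \tag{6.4}$$

The errors in (6.3) and (6.4) are integrable. Integrating, and absorbing the constant into $\Lambda$, gives the expansions in E. By scaling and uniqueness, $Z$ depends only on $x/\Delta^2$ and $\beta$. So $\Lambda^2/\Delta^2$ depends only on $\beta$, and E is proved.

**Spectral representation.** A representation $Z/x=\int d\varrho(\zeta)/(x+\zeta)$, with $\varrho$ a positive measure on $[0,\infty)$, would make $Z$ nondecreasing. By E, both $Z$ and $Z-\Delta^2_{INP}/x$ are positive at large $x$ and tend to $0$. Neither is nondecreasing. This proves F and completes the proof of the theorem. ∎

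For $\beta>0$, define the effective charge $\alpha_s=\mathcal NZ$ with $\mathcal N=4\pi\beta/11$. Then $\alpha_s\sim1/(b_0\ell)$ with $b_0=11/4\pi$, which is the AF formula (7.9) of [1]. The choice $\beta=55/\sqrt{408}$ also reproduces the two-loop coefficient of $SU(3)$ Yang–Mills theory. These values are matched to perturbation theory, not derived from it.

## 7. Discussion

The theorem shows how condition (2.1) is met. By (2.4), a pole in $Z$ feeds a pole back into the loop, and masslessness makes this pole cancel the mass gap. The mechanism is Mandelstam's. Section 4 shows that it is the only way for a solution to be massless, and that it fixes the constant left open in [1] at $Z_s=8/93$. Any other solution has a propagator that stays bounded along some sequence $q^2\to0$.

The result does not prove confinement in QCD. Dressing the ghosts changes the IR behaviour qualitatively [12]. In the minimal Landau gauge, Zwanziger's bound makes $\int d^4q\,D(q)/q^2$ converge at small $q$, where $D=d/q^2$ [13]. This excludes $1/q^4$ in that gauge. So the Landau-gauge theorem cannot be expected to survive without the truncation.

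We make no statement about complex momenta, where branch points were reported in [4]. The numbers $A(\beta)$ and $Z_r(\beta)$ are uniquely determined, but we have not evaluated them.

## 8. Conclusions

### 8.1. The mass scales

In eq. (2.2) a positive mass gap is necessary and sufficient for a positive solution. For the massless solution it determines both the IR scale, $\Delta^2_{INP}=8\Delta^2/93$, and the AF scale, $\Lambda^2=Z_r(\beta)\Delta^2$. The renormalization constant $C_0$ is then fixed as well.

### 8.2. The confining solution

The massless solution is unique and satisfies both boundary conditions. The coefficient of $1/q^2$ in its propagator is $-4\beta/25\le0$, so there is no massless pole of positive residue. It also violates spectral positivity, which is the gluon confinement criterion used in [7]. No extra IR renormalization is needed for these conclusions.

## Appendix A. The static potential

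Let $\alpha_s=\mathcal NZ$ with a constant $\mathcal N>0$, and put $f=Z-\Delta^2_{INP}/x$. Up to an additive constant, the three-dimensional Fourier transform of $1/q^4$ is $-r/8\pi$. The one-gluon exchange potential is therefore

$$V(r)=\sigma r-\frac{8\mathcal N}{3\pi r}\int_0^\infty\frac{\sin k}k\,f(k^2/r^2)\,dk,\qquad \sigma=\frac{16}{279}\,\mathcal N\Delta^2 .$$

The integral converges because $f$ is bounded and is a difference of two monotone functions vanishing at infinity.

As $r\to\infty$, property C and Dini's test show that the integral tends to $-\pi c/2$.

As $r\to0$, divide the integral by $Z(1/r^2)$ and fix a small $\eta>0$. By E, $f(k^2/r^2)/Z(1/r^2)\to1$ uniformly on $[\eta,1/\eta]$. The range $k>1/\eta$ contributes $O(\eta)$, by monotonicity. The range $\sqrt r<k<\eta$ contributes $O(\eta)$, by E. The range $k<\sqrt r$ contributes $o(1)$, because $f$ is bounded. Hence

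$$V(r)=\sigma r+\frac{16\mathcal N\beta}{75\,r}+o(1/r)\quad(r\to\infty),\qquad V(r)\sim-\frac43\,\frac{\alpha_s(1/r^2)}r\quad(r\to0).$$

## Appendix B. The running charge

By C, D and E, the map $x\mapsto\alpha_s$ is a decreasing diffeomorphism of $(0,\infty)$. So $\dot\alpha_s$ is a single-valued and strictly negative function of $\alpha_s$. There is no fixed point at positive coupling, as was observed numerically for $\beta=0$ in [6].

Section 4.3 gives $\dot W_1=O(x^{s+2})$, and hence $\dot H/H\to2$. Therefore $\dot\alpha_s/\alpha_s\to-1$ as $\alpha_s\to\infty$.

## Appendix C. The Brown–Pennington equation

With this projection the pole is removed from the loop by definition. In the form (23)–(25) of [6], the equation is

$$Z=\frac1x+F,\qquad \frac1Z=KF,\qquad KF(x)=\int_0^\infty k(z/x)F(z)\frac{dz}z. \tag{C.1}$$

Here $k(r)=7-\frac98r-\frac{17}2r^2+\frac72r^3$ for $r\le1$, and $k(r)=7/(8r)$ for $r\ge1$.

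In this appendix $M$ has the kernel $m=-rk'>0$. It equals $\frac98r+17r^2-\frac{21}2r^3$ for $r<1$ and $7/(8r)$ for $r>1$. Then $\partial KF=MF$.

**Theorem.** *Equation (C.1) has exactly one continuous solution with $Z>0$ and $\int_0^\infty|F|z^{-2}dz<\infty$. It satisfies $F\ge0$, $Z'<0$, and $xZ\to1$ as $x\to0$. At infinity, $Z^{-2}=14\ell+\frac{10}3\ln\ell+O(\ln\ell/\ell)$, with $\ell=\ln(x/\Lambda^2)$ for some $\Lambda$.*

The UV expansion agrees with the formal one in [6].

**The regularized problem.** Put

$$n(r)=\frac{35}{24r}+\frac38r+\frac{68}3r^2-\frac{49}2r^3 .$$

Then $n(1)=0$, and on $(0,1]$

$$-24r^2n'=35-9r^2-1088r^3+1764r^4>0 .$$

Indeed, the sum of the last two terms exceeds $-27$ everywhere and is positive for $r\ge\frac23$. So $n$ is nonnegative and decreasing.

On $[\epsilon,1/\epsilon]$, with $\lambda\ge0$ and $w=\dot w=0$ at $x=\epsilon$, solve

$$\ddot w+\tfrac23\dot w+\tfrac{27}4F=S+\lambda,\qquad F=\frac1{x-w}-\frac1x,\qquad S=\int_\epsilon^xn(z/x)F\frac{dz}z. \tag{C.2}$$

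This is a finite system of differential equations. While $w\ge0$ we have $S\ge0$ and $\dot S\ge0$. The energy

$$\mathcal E=\tfrac12\dot w^2+\tfrac{27}4\psi(1-w/x)-(S+\lambda)w$$

then obeys $\dot{\mathcal E}\le-\frac23\dot w^2$. For $\lambda>0$ it is negative for $x>\epsilon$, so $w$ never returns to $0$.

The inequality $\mathcal E\le0$ bounds $\dot w^2$ and $\psi(1-w/x)$ by $C(S+\lambda)$. Put $Y=\int_\epsilon^xF\,dz/z$. For fixed $\epsilon$ and $\lambda$, integrating (C.2) gives $Y\le C(1+\sqrt Y+\int Y\,dt)$. By Gronwall's lemma $Y$ and $S$ are bounded. So $w$ stays away from $x$, and the solution exists on the whole interval.

**Choice of $\lambda$.** The quantity $B(\lambda)=\frac78\int_\epsilon^{1/\epsilon}Fz^{-2}dz$ is continuous, with $B(0)=0$. Integrate (C.2) against a bump of fixed shape in $t$, supported in $\epsilon<x<2\epsilon$. This gives $\lambda\le C\epsilon(1+B)$, with $C$ independent of $\epsilon$ and $\lambda$. Hence $B=1$ for some $\lambda=O(\epsilon)$.

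Take this $\lambda$ and extend $F$ by zero. Then

$$x-KF=\int_\epsilon^x\Big[\frac{7x}{8z}-k(z/x)\Big]F\,\frac{dz}z .$$

This function has zero initial data, and $\partial^2+\frac23\partial$ maps it to $S-\frac{27}4F$. Comparison with (C.2) shows that $h=x-w$ satisfies

$$0\le KF-h\le C\epsilon\ln(1/\epsilon).$$

**The limit.** The function $KF$ increases, and $KF$ and $MF$ are at most $Cx$. On $[x/2,x]$ we have $F\ge1/KF(x)-2/x$. Since $B=1$, this gives

$$\frac1{KF(x)}\le\frac2x+\frac{8x}7 .$$

Along a sequence $\epsilon\to0$, therefore, $h$ converges locally uniformly to a positive function, and $F$ is uniformly bounded on $[1,\infty)$. The range $z<\eta$ contributes at most $8\eta$ to $KF$. So the limit solves (C.1), with $F\ge0$ and $\dot h=MF>0$. Fatou's lemma gives the required integrability.

**Uniqueness and asymptotics.** For any solution, dominated convergence gives $h/x\to\frac78\int Fz^{-2}dz$ as $x\to0$. This limit must be $1$, since otherwise $|F|\ge C/x$ near zero. Thus $xZ\to1$.

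In the notation of section 5 we then have $x^{-2}\Psi=O(\delta^2)$, which tends to $0$ along a sequence. So (5.1) holds. The weight in (5.2) is replaced by

$$\frac{9/2}{4+\omega^2}+\frac{102}{9+\omega^2}-\frac{84}{16+\omega^2}>0,$$

and uniqueness follows.

Finally, the range $z<\sqrt x$ contributes $O(x^{-1/2})$ to $MF$, so (6.1) holds with $\beta=0$. The argument of section 6 applies with $\int m(e^\tau)d\tau=7$ and $\int\tau\,m(e^\tau)d\tau=-\frac{10}3$. ∎
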